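\documentclass[preprint,10pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\covN}{\mathrm{cov}(\mathsf{null})}
\newcommand{\cofN}{\mathrm{cof}(\mathsf{null})}

\journal{arXiv.org}

\begin{document}

\begin{frontmatter}

\title{Countably additive probabilities that no strategy and prior can disintegrate}
\author{Claude}
\date{Autonomous unpublished manuscript}

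\begin{abstract}
A countably additive probability is shown to be the average of a finitely additive strategy along a given partition exactly when some strategy charges each event of positive probability in at least one cell. This condition can fail. A countably additive extension of planar Lebesgue measure is constructed for which every strategy along the vertical lines gives conditional probability zero, on all lines, to some event of probability one. For Lebesgue measure on the Borel sets, the existence of a disintegration along every partition is proved to be independent of ZFC, even when the cells are required to be Borel.
\end{abstract}

\end{frontmatter}

\section{Introduction}

In this paper we determine when a countably additive probability can be recovered from a prior and a strategy along a given partition, and we show that this is not always possible. Following Dubins \cite{dubins}, a {\it strategy} $\sigma$ assigns to each cell $H$ of a partition $\L$ a finitely additive probability $\sigma(\cdot|H)$ concentrated on $H$. A probability $P$ is {\it disintegrable} along $\L$ if
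\[
P(F)=\int\sigma(F|H)\,\pi(\dd H)\qquad\mbox{for every event $F$},
\]
for some strategy $\sigma$ and some finitely additive {\it prior} $\pi$ on the cells. In that case $P$ is also {\it conglomerable} in the sense of de Finetti \cite{definetti}: $P(F)$ lies between the infimum and the supremum of the numbers $\sigma(F|H)$. These properties are basic to coherent Bayesian inference \cite{brr,bmr}. Petturiti and Vantaggi \cite{pv} start from a pair $\{\pi,\sigma\}$ and describe the envelopes of its coherent, disintegrable and conglomerable extensions. Here we go in the opposite direction, and ask which probabilities arise from some such pair.

One of the main arguments for finitely additive conditioning is that it works where the Kolmogorovian notion does not. Proper regular conditional distributions may fail to exist, even for coin tossing and the tail $\sigma$-algebra \cite{bd}, whereas finitely additive disintegrations with respect to tail $\sigma$-algebras always exist on standard spaces \cite{dh}. This leads to two questions.
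\begin{itemize}
\item[\bf (Q1)] Is every countably additive probability disintegrable along every partition?
\item[\bf (Q2)] Is this true at least for Lebesgue measure on the Borel sets?
\end{itemize}

The existence problem goes back to \cite{dubins} and was pursued by Dubins and Prikry \cite{dp} and by Berti and Rigo \cite{br99,br02}. In particular, \cite{br99} characterizes the existence of countably additive measurable disintegrations, and obtains countably additive non-measurable ones on standard spaces when the equivalence relation of the partition is coanalytic. On the negative side, Dubins \cite{dubins} found non-disintegrable probabilities, but these are merely finitely additive. Schervish, Seidenfeld and Kadane \cite{ssk84,ssk17} proved that non-conglomerability is widespread and, under structural assumptions, that it also affects countably additive probabilities which are not $\kappa$-additive. In their countably additive result the conditional probabilities are given first, and the partition depends on them. A negative answer to (Q1) requires one partition that defeats all choices of conditional probabilities. To our knowledge neither question has been answered before.

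We prove that the answer to (Q1) is negative (Theorem~\ref{th:square}). The partition can be that of the unit square into vertical segments, and the probability can be obtained from Lebesgue measure by adding only null sets. The failure is as large as possible: for every strategy $\sigma$ there is an event $F$ with
\begin{equation}\label{eq:total}
P(F)=1\qquad\mbox{and}\qquad\sigma(F|H)=0\quad\mbox{for every $H\in\L$}.
\end{equation}

We then prove that (Q2) is independent of the usual axioms ZFC of set theory (Corollary~\ref{cor:independence}). The answer is positive under the continuum hypothesis. On the other hand, it is consistent that $[0,1]$ has a partition into $\aleph_1$ Borel sets for which every strategy satisfies (\ref{eq:total}) for some Borel set $F$, with $P$ equal to Lebesgue measure.

These examples are complemented by a general criterion (Theorem~\ref{th:criterion}). A countably additive $P$ is disintegrable as soon as there is one strategy such that the events which are null in all cells are $P$-null. It follows that every $P$ splits into a disintegrable part and a part on which (\ref{eq:total}) holds approximately for every strategy (Theorem~\ref{th:decomposition}). For partitions whose cells are countable or of cardinality at least the continuum, we also determine exactly which ones admit a counterexample (Theorem~\ref{th:partitions}).

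The criterion uses the {\it num\'eraire} of mathematical finance \cite{kardaras}, in the form given to it by Larsson, Ramdas and Ruf \cite{lrr} for testing composite hypotheses. The counterexamples rest on a diagonalization along a tree, combined with classical independent families \cite{ek,kunen-matrix}.

Section~\ref{sec:preliminaries} fixes the terminology. Section~\ref{sec:criterion} contains the criterion and the decomposition. Section~\ref{sec:zfc} deals with (Q1) and Section~\ref{sec:borel} with (Q2). The proofs for these three sections are given in \ref{app:criterion}, \ref{app:zfc} and \ref{app:borel}.

\section{Preliminaries}
\label{sec:preliminaries}

Let $\A$ be a $\sigma$-algebra of subsets of $\Omega$, whose members are called {\it events}. Let $\L$ be a partition of $\Omega$ into non-empty sets, called {\it cells}. The cells need not be events, although they are in all our counterexamples. Probabilities are finitely additive unless otherwise stated, but the letter $P$ always denotes a countably additive probability on $\A$. We write $Q(f)$ for the integral of $f$ with respect to a probability $Q$.

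A {\it strategy} is a map $\sigma:\A\times\L\to[0,1]$ such that, for each $H\in\L$,
\begin{itemize}
\item[\bf (S1)] $\sigma(F|H)=1$ whenever $H\subseteq F\in\A$;
\item[\bf (S2)] $\sigma(\cdot|H)$ is a probability on $\A$.
\end{itemize}
Thus $\sigma(F|H)$ depends only on $F\cap H$, and is monotone in it. A strategy is called {\it countably additive} if every $\sigma(\cdot|H)$ is. If $\L\subseteq\A$, every full conditional probability on $\A$ in the sense of \cite{dubins} restricts to a strategy.

A {\it prior} is a probability on the algebra of all subsets of $\L$. Nothing is gained by allowing smaller algebras, since a probability on a subalgebra extends to all subsets and the extension preserves Stieltjes integrals.

\begin{definition}
A probability $Q$ on $\A$ is {\bf $\L$-disintegrable} if there are a prior $\pi$ and a strategy $\sigma$ with $Q(F)=\int\sigma(F|H)\pi(\dd H)$ for all $F\in\A$. The pair $\{\pi,\sigma\}$ is then a {\bf disintegration} of $Q$. The probability $Q$ is {\bf conglomerable} with respect to $\sigma$ if
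\[
\inf_{H\in\L}\sigma(F|H)\le Q(F)\le\sup_{H\in\L}\sigma(F|H)\qquad\mbox{for all $F\in\A$}.
\]
\end{definition}

For a fixed strategy, disintegrability amounts to conglomerability for bounded random variables.

\begin{lemma}[Dubins \cite{dubins}]\label{lem:dubins}
Given $Q$ and $\sigma$, there is a prior $\pi$ such that $\{\pi,\sigma\}$ is a disintegration of $Q$ if and only if $Q(f)\le\sup_{H\in\L}\sigma(f|H)$ for every bounded measurable $f$.
\end{lemma}

Indeed, the inequality makes $\sigma(f|\cdot)\mapsto Q(f)$ a well-defined linear functional dominated by the supremum, and any Hahn--Banach extension to all bounded functions on $\L$ is the integral with respect to a prior.

An event $F$ is {\it negligible} for $\sigma$ if $\sigma(F|H)=0$ for every $H\in\L$. The negligible events form an ideal $\N_\sigma$, which need not be closed under countable unions.

\begin{definition}
A strategy $\sigma$ {\bf dominates} $Q$ if $Q(F)=0$ for all $F\in\N_\sigma$. The probability $Q$ is {\bf totally non-conglomerable} in $\L$ if for every strategy $\sigma$ there is $F\in\N_\sigma$ with $Q(F)=1$.
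\end{definition}

The outer measure of $P$ is denoted by $P^*$. Every $H\subseteq\Omega$ has a {\it hull}, that is, an event $\hat H\supseteq H$ with $P^*(F\cap H)=P(F\cap\hat H)$ for all $F\in\A$. If $P^*(H)>0$, the {\it trace}
\[
P_H(F)=P^*(F\cap H)/P^*(H)
\]
is therefore a countably additive probability on $\A$, and $P_H(F)=1$ for $F\supseteq H$.

We work in ZFC. An ordinal is the set of its predecessors, $\omega=\{0,1,\ldots\}$, $\omega_1$ is the first uncountable ordinal, and $\cc=2^{\aleph_0}$. The restriction of a sequence $b$ to the indices below $t$ is $b\res t$. The cardinal $\covN$ is the least number of Lebesgue null sets covering $[0,1]$, and $\cofN$ is the least size of a family of null sets such that every null set is contained in one of them. One has $\aleph_1\le\covN\le\cofN\le\cc$, and $\covN=\cc$ under the continuum hypothesis or Martin's axiom \cite{bj}.

We use the isomorphism theorem for measures \cite[Theorem~17.41]{kechris}: an atomless countably additive probability on a standard Borel space is carried to Lebesgue measure on $[0,1]$ by a Borel isomorphism. Forcing is needed only for Theorem~\ref{th:forcing}, and for it we follow \cite{kunen}.

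\section{Disintegrable countably additive probabilities}
\label{sec:criterion}

Disintegrability prescribes the exact probability of every event, while domination involves only null sets. For countably additive probabilities the two existence problems are nevertheless the same.

\begin{theorem}\label{th:criterion}
For a countably additive probability $P$ and any partition $\L$, the following are equivalent:
\begin{itemize}
\item[\it (i)] $P$ is $\L$-disintegrable;
\item[\it (ii)] $P$ is conglomerable with respect to some strategy;
\item[\it (iii)] some strategy dominates $P$.
\end{itemize}
Moreover, if a countably additive strategy dominates $P$, then $P$ has a disintegration whose strategy is countably additive.
\end{theorem}

The strategy in {\it (i)} is obtained from the one in {\it (iii)} by reweighting all cells with a single function on $\Omega$. A first consequence is that $\L$-disintegrability passes from $P$ to every countably additive probability that is absolutely continuous with respect to it. The next example, due to Dubins \cite{dubins}, shows that countable additivity cannot be dropped from the theorem.

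\begin{example}
Let $\Omega=\NN\times\{0,1\}$, where $\NN=\{1,2,\ldots\}$, and let $H_n=\{n\}\times\{0,1\}$. Let $Q$ give mass $2^{-n-1}$ to the point $(n,0)$, mass $1/2$ to $F=\NN\times\{1\}$, and mass $0$ to each point of $F$. The strategy that is uniform on each cell dominates $Q$, because its only negligible event is empty. In a disintegration, however, each $H_n$ would have positive prior probability. This forces $\sigma(F|H_n)=0$ for all $n$, which is incompatible with $Q(F)=1/2$.
\end{example}

When the criterion fails, the obstruction is located on a single event.

\begin{theorem}\label{th:decomposition}
For every countably additive $P$ and every $\L$ there is an event $Z$, unique up to $P$-null events, such that:
\begin{itemize}
\item[\it (i)] if $P(Z)<1$, then $P(\cdot|Z^c)$ is $\L$-disintegrable;
\item[\it (ii)] for every strategy $\sigma$ and every $\epsilon>0$ there is $F\in\N_\sigma$ with $P(Z\setminus F)<\epsilon$.
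\end{itemize}
Furthermore,
\begin{equation}\label{eq:distance}
P(Z)=\min_{Q}\,\sup_{F\in\A}|P(F)-Q(F)|
=\min_{\sigma}\,\sup_{F\in\A}\Big(P(F)-\sup_{H\in\L}\sigma(F|H)\Big),
\end{equation}
where $Q$ ranges over the $\L$-disintegrable probabilities and $\sigma$ over the strategies.
\end{theorem}

Thus the distance of $P$ from the disintegrable probabilities equals the least extent of non-conglomerability that a strategy can achieve. In particular, a countably additive probability which is a total variation limit of $\L$-disintegrable probabilities is itself $\L$-disintegrable.

The criterion also gives existence results that need no topology and no measurability of the cells.

\begin{corollary}\label{cor:countable}
If only countably many cells of $\L$ are uncountable, then every countably additive probability has a disintegration along $\L$ whose strategy is countably additive.
\end{corollary}

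This applies, for instance, to the orbits of an arbitrary action of a countable group.

\section{Totally non-conglomerable probabilities}
\label{sec:zfc}

We now answer (Q1). No assumption beyond ZFC is involved.

\begin{theorem}\label{th:square}
Let $\L$ be the partition of $\Omega=[0,1]^2$ into the segments $\{r\}\times[0,1]$. There are a $\sigma$-algebra $\A$ containing the Lebesgue measurable sets, and a countably additive extension $P$ of Lebesgue measure to $\A$, such that:
\begin{itemize}
\item[\it (i)] every event differs from a Borel set by a $P$-null event;
\item[\it (ii)] $P$ is totally non-conglomerable in $\L$.
\end{itemize}
In particular, $P$ is not $\L$-disintegrable.
\end{theorem}

Under $P$ the two coordinates are independent and uniformly distributed, and the measure algebra is the usual one. Yet every full conditional probability extending $P$ satisfies (\ref{eq:total}) for some $F$ in this one partition. Both minima in (\ref{eq:distance}) equal $1$.

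The theorem can also be read in terms of envelopes. It is shown in \cite{pv} that the envelopes of the strongly conglomerable joint probabilities consistent with $\{\pi,\sigma\}$ are the lower and upper integrals of $\sigma(F|\cdot)$ with respect to $\pi$. Whichever $\pi$ and $\sigma$ are chosen, the upper envelope vanishes at some event to which $P$ gives probability one.

\begin{remark}
Non-measurable sets are well known to spoil Fubini's theorem. This only rules out the strategy that puts linear Lebesgue measure on each segment. Theorem~\ref{th:square} rules out all strategies simultaneously, including point masses and ultrafilters. For each strategy a negligible event is built one cell at a time, and the choices already made determine which family of disjoint subsets is used in the next cell. Countably many such events eventually use independent families. Hence they have a large intersection, and all of them can be given probability one.
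\end{remark}

Dubins \cite{dubins} determined the partitions along which some finitely additive probability cannot be approximated by disintegrable ones. The next result is a countably additive counterpart.

\begin{theorem}\label{th:partitions}
Let $\L$ be a partition of a set $\Omega$, each cell of which is countable or has cardinality at least $\cc$. The following are equivalent:
\begin{itemize}
\item[\it (i)] only countably many cells are uncountable;
\item[\it (ii)] every countably additive probability, on every $\sigma$-algebra of subsets of $\Omega$, is $\L$-disintegrable;
\item[\it (iii)] no countably additive $\{0,1\}$-valued probability on a $\sigma$-algebra containing $\L$ is totally non-conglomerable in $\L$.
\end{itemize}
\end{theorem}

The hypothesis holds for every partition of a Polish space into Borel sets. Under the continuum hypothesis it holds for all partitions. We do not settle the case of cells of intermediate cardinality.

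\section{Borel probabilities}
\label{sec:borel}

The probability in Theorem~\ref{th:square} is defined on more than the Borel sets. The following result shows that ZFC alone cannot provide a Borel example. Its proof combines Theorem~\ref{th:criterion} with a familiar transfinite selection of points. We claim no novelty for that selection; for earlier existence theorems see \cite{dp,br99}.

\begin{theorem}\label{th:positive}
Let $P$ be a countably additive probability on the Borel sets of a Polish space $\Omega$, and let $\L$ be any partition of $\Omega$. Then $P$ has a disintegration along $\L$ with a countably additive strategy in each of the following cases:
\begin{itemize}
\item[\it (i)] $\covN=\cofN$;
\item[\it (ii)] the set $R=\bigcup_{H\in\L}H\times H$ is measurable for the completion of $P\otimes P$.
\end{itemize}
\end{theorem}

Case {\it (ii)} includes all analytic and all coanalytic equivalence relations. The main result of this section is that, without assumptions of this kind, Lebesgue measure itself can behave as badly as the probability of Theorem~\ref{th:square}.

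\begin{theorem}\label{th:forcing}
There is a partial order with the countable chain condition which forces the following statement: there is a partition of $[0,1]$ into $\aleph_1$ Borel null sets in which Lebesgue measure on the Borel sets is totally non-conglomerable.
\end{theorem}

By Corollary~\ref{cor:countable}, the number of cells is the least possible. By the isomorphism theorem, every atomless countably additive Borel probability on a Polish space has such a partition in the same model. Theorems~\ref{th:positive} and~\ref{th:forcing} together answer (Q2).

\begin{corollary}\label{cor:independence}
If ZFC is consistent, then each of the following statements is independent of ZFC:
\begin{itemize}
\item[\it (i)] Lebesgue measure on the Borel subsets of $[0,1]$ is disintegrable along every partition;
\item[\it (ii)] it is disintegrable along every partition into Borel sets;
\item[\it (iii)] every countably additive Borel probability on a Polish space is disintegrable along every partition.
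\end{itemize}
\end{corollary}

The following example gives the inferential meaning of the result.

\begin{example}
A parameter $\Theta$ has the uniform distribution on $[0,1]$, and an experiment reveals which cell of a partition into Borel sets contains $\Theta$. An inference assigns to each outcome a posterior probability, possibly only finitely additive, which is concentrated on the observed cell. Under the continuum hypothesis there is always an inference whose posteriors average to the distribution of $\Theta$. In the model of Theorem~\ref{th:forcing} there is an experiment for which every inference has the following defect. Some Borel hypothesis has probability zero before the experiment, and probability one after it, whatever the outcome.
\end{example}

We do not know whether the cells in Theorem~\ref{th:forcing} can be taken compact.

\appendix

\section{Proofs for Section~\ref{sec:criterion}}
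\label{app:criterion}

We use the following lemma of Delbaen and Schachermayer \cite[Lemma~A1.1]{ds}.

\begin{lemma}\label{lem:komlos}
Given measurable functions $f_n:\Omega\to[0,\infty)$, there are finite convex combinations $u_n$ of $f_n,f_{n+1},\ldots$ which converge $P$-almost surely to a measurable function $u:\Omega\to[0,\infty]$.
\end{lemma}

Steps 1 and 2 below adapt the construction of the num\'eraire in \cite{kardaras,lrr}. In \cite{lrr} the constraints come from countably additive probabilities and are preserved under almost sure limits by Fatou's lemma. Here they are only finitely additive, so we use Egorov's theorem instead.

\begin{proof}[Proof of Theorem~\ref{th:criterion}]
The implications {\it (i)}$\Rightarrow${\it (ii)}$\Rightarrow${\it (iii)} are immediate. Suppose that $\tau$ dominates $P$. Let $\C$ be the set of bounded measurable $f\ge0$ such that $\tau(f|H)\le1$ for all $H\in\L$. For $n\ge2$ put
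\[
\C_n=\{f\in\C:\ 1/n\le f\le n\}.
\]
These sets are convex, increase with $n$, and contain the constant $1$.

{\it Step 1.} Choose $f_n\in\C_n$ such that $P(\log f_n)\ge P(\log f)-n^{-6}$ for all $f\in\C_n$. Given $g\in\C_n$, put $z=g/f_n-1$ and $\theta=n^{-5}$. Then $|z|\le n^2$, and $f_n(1+\theta z)=(1-\theta)f_n+\theta g$ belongs to $\C_n$. Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$,
\[
n^{-6}\ge P(\log(1+\theta z))\ge\theta P(z)-\theta^2n^4=n^{-5}P(z)-n^{-6}.
\]
Therefore
\begin{equation}\label{eq:approx}
P(g/f_n)\le1+2/n\qquad\mbox{for all $g\in\C_n$}.
\end{equation}

{\it Step 2.} Take $u_n$ and $u$ from Lemma~\ref{lem:komlos}, and note that $u_n\in\C$. If $g\in\C_m$ and $n\ge m$, then (\ref{eq:approx}) and the convexity of $x\mapsto1/x$ give $P(g/u_n)\le1+2/n$. By Fatou's lemma $P(g/u)\le1$, with the conventions $1/0=\infty$ and $1/\infty=0$. Taking $g=1$ shows that $u>0$ almost surely. If $g\in\C$ and $0<\theta<1$, then $(1-\theta)g+\theta$ belongs to some $\C_m$, so $(1-\theta)P(g/u)\le1$. Hence
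\begin{equation}\label{eq:numeraire}
P(g/u)\le1\qquad\mbox{for all $g\in\C$}.
\end{equation}

We claim that $u<\infty$ almost surely. Otherwise Egorov's theorem, applied to $1/u_n$, gives an event $D$ with $P(D)>0$ such that $a_n=\inf_Du_n\to\infty$. For each cell $H$ we have $a_n\tau(D|H)\le\tau(u_n|H)\le1$. So $D\in\N_\tau$, which contradicts domination.

{\it Step 3.} By Egorov's theorem there are events $D_1\subseteq D_2\subseteq\cdots$ with $P(D_j)\to1$ such that, on each $D_j$, the function $u$ is positive and bounded and $u_n\to u$ uniformly. The function $v_j=u\one_{D_j}$ is a uniform limit of the members $u_n\one_{D_j}$ of $\C$, so $v_j\in\C$. Define
\[
\rho(F|H)=\lim_{j\to\infty}\tau(v_j\one_F|H),\qquad
\sigma(F|H)=\rho(F|H)+\big(1-\rho(\Omega|H)\big)\tau(F|H).
\]
The limit exists because $v_j$ increases with $j$. The set function $\rho(\cdot|H)$ is non-negative and finitely additive, has total mass at most $1$, and vanishes on events disjoint from $H$. Thus $\sigma$ is a strategy. If $\tau(\cdot|H)$ is countably additive, then so are $\rho(\cdot|H)$ and $\sigma(\cdot|H)$, by monotone convergence.

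Let $f\ge0$ be bounded and measurable, and let $a>\sup_H\sigma(f|H)$. Uniform approximation by simple functions gives $\tau(fv_j|H)\le\sigma(f|H)$ for every $H$. Hence $fv_j/a\in\C$, and (\ref{eq:numeraire}) yields
\[
P(f\one_{D_j})=P(fv_j/u)\le a.
\]
Letting $j\to\infty$ and then decreasing $a$, we obtain $P(f)\le\sup_H\sigma(f|H)$. Adding constants extends this to all bounded measurable $f$. Lemma~\ref{lem:dubins} now provides the prior.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:decomposition}]
For a strategy $\tau$ put $s(\tau)=\sup\{P(F):F\in\N_\tau\}$, and let $s_0$ be the infimum of $s(\tau)$ over all strategies. Choose $\tau_n$ with $s(\tau_n)\to s_0$ and put $\tau=\sum_{n\ge1}2^{-n}\tau_n$. Since $\N_\tau=\bigcap_n\N_{\tau_n}$, we have $s(\tau)=s_0$.

Let $Z$ be the union of an increasing sequence in $\N_\tau$ whose probabilities tend to $s_0$. Then $P(Z)=s_0$. As $\N_\tau$ is closed under finite unions, $P(F\setminus Z)=0$ for every $F\in\N_\tau$. If $P(Z)<1$, this says that $\tau$ dominates $P(\cdot|Z^c)$, and {\it (i)} follows from Theorem~\ref{th:criterion}.

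Given $\sigma$, the strategy $(\sigma+\tau)/2$ has negligible ideal $\N_\sigma\cap\N_\tau$. So this ideal contains some $F$ with $P(F)>s_0-\epsilon$. Since $P(F\setminus Z)=0$, we get $P(Z\setminus F)<\epsilon$, which is {\it (ii)}.

For uniqueness, suppose that $Z$ satisfies {\it (i)} and $Z'$ satisfies {\it (ii)}. If $P(Z)<1$, apply {\it (ii)} to the strategy of a disintegration of $P(\cdot|Z^c)$. Its negligible events are almost surely contained in $Z$, so $P(Z'\setminus Z)=0$. This is trivial if $P(Z)=1$, and uniqueness follows by symmetry.

By {\it (ii)}, both suprema in (\ref{eq:distance}) are always at least $P(Z)$, because a disintegrable $Q$ vanishes on the negligible events of its strategy. If $P(Z)=1$, they equal $1$ for every $\sigma$ and every disintegrable $Q$, for instance a point mass. Otherwise take $Q=P(\cdot|Z^c)$ and the strategy $\sigma$ of one of its disintegrations. For every event $F$,
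\[
P(F)-\sup_H\sigma(F|H)\le|P(F)-Q(F)|\le P(Z),
\]
so both minima are attained and equal $P(Z)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:countable}]
On each countable cell $H$, let $\tau(\cdot|H)$ be a discrete probability giving positive mass to every point of $H$. On an uncountable cell $H$, use the trace $P_H$ if $P^*(H)>0$, and a point mass otherwise. An event $F\in\N_\tau$ misses every countable cell, and $P^*(F\cap H)=0$ for each of the countably many other cells. So $P(F)=0$, and Theorem~\ref{th:criterion} applies.
\end{proof}

\section{Proofs for Section~\ref{sec:zfc}}
\label{app:zfc}

The first lemma is classical \cite{ek}. We recall its short proof.

\begin{lemma}\label{lem:independent}
Let $S$ be a set of cardinality at most $2^{\cc}$. There are a set $W$ of cardinality $\cc$ and functions $\varphi_s:W\to\omega_1$, for $s\in S$, with the following property. For every countable $S_0\subseteq S$ and all values $\xi_s<\omega_1$, $s\in S_0$, some $w\in W$ satisfies $\varphi_s(w)=\xi_s$ for all $s\in S_0$.
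\end{lemma}
\begin{proof}
Identify $S$ with a family of subsets of $\RR$. Let $W$ consist of the pairs $(D,e)$, where $D\subseteq\RR$ is countable and $e$ is a function from a countable family of subsets of $D$ into $\omega_1$. There are $\cc^{\aleph_0}=\cc$ such pairs. Put $\varphi_s(D,e)=e(s\cap D)$ if this is defined, and $\varphi_s(D,e)=0$ otherwise. Given $S_0$, choose a countable $D$ such that the sets $s\cap D$, $s\in S_0$, are distinct, and define $e(s\cap D)=\xi_s$.
\end{proof}

Let $\kappa$ be either $\omega_1$ or $\cc$. In both cases every countable subset of $\kappa$ is bounded in $\kappa$. Let $S$ be the set of all sequences $s:t\to\omega_1$ with $t<\kappa$. It has cardinality at most $2^\cc$, so we may fix $W$ and $\varphi_s$ as in Lemma~\ref{lem:independent}.

Suppose we are given distinct cells $H_t$ of $\L$ and maps $\psi_t:H_t\to W$, for $t<\kappa$. For each function $b:\kappa\to\omega_1$ define
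\begin{equation}\label{eq:Ab}
A_b=\bigcup_{t<\kappa}\big\{x\in H_t:\ \varphi_{b\res t}(\psi_t(x))=b(t)\big\}.
\end{equation}

\begin{lemma}\label{lem:diagonal}
The sets $A_b$ have the following properties.
\begin{itemize}
\item[\it (i)] Given countably many functions $b_n$, there is $t_0<\kappa$ such that, whenever $t_0\le t<\kappa$, some $w\in W$ satisfies $\psi_t^{-1}(\{w\})\subseteq\bigcap_nA_{b_n}$.
\item[\it (ii)] If $\A$ contains all the sets $A_b$, then for every strategy $\sigma$ there is $b$ with $A_b\in\N_\sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
{\it (i)} We may assume that the $b_n$ are distinct. Choose $t_0$ above the first point of disagreement of each pair of them. For $t\ge t_0$ the sequences $b_n\res t$ are distinct. By Lemma~\ref{lem:independent} there is $w$ with $\varphi_{b_n\res t}(w)=b_n(t)$ for all $n$.

{\it (ii)} Let $s\in S$ have length $t$. For $\xi<\omega_1$, let $b_{s,\xi}$ be any function extending $s$ with value $\xi$ at $t$. The sets
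\[
A_{b_{s,\xi}}\cap H_t=\{x\in H_t:\ \varphi_s(\psi_t(x))=\xi\},\qquad\xi<\omega_1,
\]
are pairwise disjoint. By finite additivity, $\sigma(A_{b_{s,\xi}}|H_t)>0$ for only countably many $\xi$. Let $g(s)$ be the least $\xi$ for which this probability is zero.

Define $b$ by the recursion $b(t)=g(b\res t)$. For each $t<\kappa$, the events $A_b$ and $A_{b_{s,g(s)}}$, where $s=b\res t$, have the same intersection with $H_t$. Hence $\sigma(A_b|H_t)=0$. All other cells are disjoint from $A_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:square}]
Take $\kappa=\cc$, enumerate $[0,1]$ without repetitions as $\{r_t:t<\cc\}$, and put $H_t=\{r_t\}\times[0,1]$.

There is a map $\psi:[0,1]\to W$ that sends every uncountable compact set onto $W$. This is Bernstein's construction. List in order type $\cc$ all pairs $(K,w)$ with $K\subseteq[0,1]$ uncountable and compact and $w\in W$. At the step $(K,w)$, choose a point of $K$ not used before and send it to $w$. This is possible since $K$ has cardinality $\cc$. Define $\psi$ arbitrarily at the remaining points. Put $\psi_t(r_t,y)=\psi(y)$, and define $A_b$ by (\ref{eq:Ab}).

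We claim that every countable intersection $\bigcap_nA_{b_n}$ meets every compact set $C\subseteq[0,1]^2$ of positive Lebesgue measure. Let $t_0$ be given by Lemma~\ref{lem:diagonal}{\it (i)}. By Fubini's theorem, the set of those $r$ for which the section $C_r=\{y:(r,y)\in C\}$ has positive linear measure is a Borel set of positive measure. It therefore has cardinality $\cc$, and contains some $r_t$ with $t\ge t_0$. Take the corresponding $w$ from the lemma. Since $C_{r_t}$ is compact and uncountable, it contains a point $y$ with $\psi(y)=w$. Then $(r_t,y)\in C\cap\bigcap_nA_{b_n}$, which proves the claim.

Let $\J$ be the $\sigma$-ideal of subsets of the square generated by the Lebesgue null sets and the complements of the sets $A_b$. By the claim and inner regularity, every Borel set in $\J$ is Lebesgue null. Denoting planar Lebesgue measure by $\lambda_2$, put
\[
\A=\{E\mathbin{\triangle}J:\ E\mbox{ Borel},\ J\in\J\},\qquad P(E\mathbin{\triangle}J)=\lambda_2(E).
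\]
Then $\A$ is a $\sigma$-algebra. Two Borel sets representing the same event differ by a Borel member of $\J$, so $P$ is well defined. Likewise, Borel sets representing disjoint events have null intersection, so $P$ is countably additive. Clearly $P$ extends Lebesgue measure and satisfies {\it (i)}. Finally, $P(A_b)=1$ for every $b$, and {\it (ii)} follows from Lemma~\ref{lem:diagonal}{\it (ii)}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:partitions}]
Corollary~\ref{cor:countable} gives {\it (i)}$\Rightarrow${\it (ii)}, and {\it (ii)}$\Rightarrow${\it (iii)} is clear.

Suppose that {\it (i)} fails. Take $\kappa=\omega_1$, choose distinct cells $H_t$ of cardinality at least $\cc$, and choose surjections $\psi_t:H_t\to W$. By Lemma~\ref{lem:diagonal}{\it (i)}, every countable intersection of sets $A_b$ meets uncountably many cells. So the $\sigma$-ideal $\J$ generated by the cells and the complements of the sets $A_b$ does not contain $\Omega$.

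Let $\A$ consist of the members of $\J$ and their complements. Let $P$ be $0$ on the former and $1$ on the latter. Then $P$ is countably additive and $P(A_b)=1$ for all $b$. By Lemma~\ref{lem:diagonal}{\it (ii)}, $P$ is totally non-conglomerable, so {\it (iii)} fails.
\end{proof}

\section{Proofs for Section~\ref{sec:borel}}
\label{app:borel}

For Theorem~\ref{th:positive} we need two published results.
\begin{itemize}
\item Cicho\'n, Kamburelis and Pawlikowski \cite{ckp}: there are $\cofN$ Borel subsets of $[0,1]$ of positive measure such that every Borel set of positive measure contains one of them up to a null set. The words ``up to a null set'' can be omitted: remove from each of these sets, in turn, each member of a cofinal family of $\cofN$ Borel null sets.
\item Mycielski \cite{mycielski}: if $R\subseteq[0,1]^2$ is Lebesgue null, there is a non-empty perfect set $K\subseteq[0,1]$ such that $(x,y)\notin R$ for all distinct $x,y\in K$.
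\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th:positive}]
Among the countable subfamilies of $\L$ choose one, $\L_0$, whose union $U$ has maximal outer measure. The maximum is attained by the union of a maximizing sequence. Let $Y$ be the complement of a Borel hull of $U$. For every cell $H$,
\[
P^*(U)\ge P^*(U\cup H)\ge P^*(U)+P^*(H\cap Y),
\]
so $P^*(H\cap Y)=0$. In particular $P$ has no atoms in $Y$.

Suppose that $P(Y)>0$. We claim that there are a cardinal $\kappa$ and Borel sets $C_\alpha\subseteq Y$, $\alpha<\kappa$, such that each $C_\alpha$ meets at least $\kappa$ cells and every Borel subset of $Y$ of positive probability contains some $C_\alpha$.

In case {\it (i)}, take $\kappa=\cofN$, and transfer to $Y$ the family given by \cite{ckp}, using the isomorphism theorem. The cells are null in $Y$, so each $C_\alpha$ meets at least $\covN=\kappa$ of them.

In case {\it (ii)}, take $\kappa=\cc$, and let the $C_\alpha$ list all Borel subsets of $Y$ of positive probability. The set $R\cap(Y\times Y)$ is measurable and has null sections, so it is null by Fubini's theorem. Identify $C_\alpha$, with its normalized measure, with $[0,1]$. Mycielski's theorem then shows that $C_\alpha$ meets $\cc$ cells. This proves the claim.

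By recursion choose points $x_\alpha\in C_\alpha$ lying in distinct cells. None of these cells is in $\L_0$, since $Y\cap U=\emptyset$. If $P(Y)=0$, choose no points. Define $\tau(\cdot|H)$ to be the point mass at $x_\alpha$ if $x_\alpha\in H$, the trace $P_H$ if $H\in\L_0$ and $P^*(H)>0$, and any point mass in $H$ otherwise.

Let $F\in\N_\tau$. Then $P^*(F\cap H)=0$ for all $H\in\L_0$, and so $P(F\setminus Y)=P^*(F\cap U)=0$. Also $F$ contains no $x_\alpha$, hence no $C_\alpha$, and so $P(F\cap Y)=0$. Thus the countably additive strategy $\tau$ dominates $P$, and Theorem~\ref{th:criterion} applies.
\end{proof}

We turn to Theorem~\ref{th:forcing}. By the isomorphism theorem we may replace $[0,1]$ by $\{0,1\}^\omega$ with the coin-tossing measure. The plan is to imitate Lemma~\ref{lem:diagonal} with Borel sets. The countable chain condition will allow the diagonal function $b$ to be found in the ground model, so that no iteration is needed.

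In the ground model $V$, let $S$ be the set of all sequences $s:t\to\omega_1$ with $t<\omega_1$, and let $B$ be the set of all functions $b:\omega_1\to\omega_1$. These symbols keep their ground model meaning in the extension. The following array is a variant of Kunen's independent matrices \cite{kunen-matrix}.

\begin{lemma}\label{lem:matrix}
There are sets $K(s,\xi)\subseteq\omega$, for $s\in S$ and $\xi<\omega_1$, such that:
\begin{itemize}
\item[\it (i)] $K(s,\xi)\cap K(s,\eta)$ is finite whenever $\xi\ne\eta$;
\item[\it (ii)] $\bigcap_{i=1}^mK(s_i,\xi_i)$ is infinite whenever $s_1,\ldots,s_m$ are distinct and $\xi_1,\ldots,\xi_m$ are arbitrary.
\end{itemize}
\end{lemma}
\begin{proof}
Since $S$ has cardinality $\cc$, there are injections $s\mapsto x_s$ of $S$ and $\xi\mapsto y_\xi$ of $\omega_1$ into $\{0,1\}^\omega$. Identify $\omega$ with the countable set of pairs $(n,e)$, where $e$ is a map of $\{0,1\}^n$ into itself. Put
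\[
K(s,\xi)=\{(n,e):\ e(x_s\res n)=y_\xi\res n\}.
\]
If $\xi\ne\eta$, then $y_\xi\res n\ne y_\eta\res n$ for all large $n$, which gives {\it (i)}. For all large $n$ the strings $x_{s_i}\res n$ are distinct, so $e$ can be prescribed freely at them, which gives {\it (ii)}.
\end{proof}

For $b\in B$ and $t<\omega_1$ write $K_{b,t}=K(b\res t,b(t))$. Fix a blank symbol $*$, different from all binary strings.

A {\it condition} $p\in\PP$ consists of:
\begin{itemize}
\item a height $n_p<\omega$ and finite sets $T_p\subseteq\omega_1$ and $B_p\subseteq B$;
\item for each $t\in T_p$, a sequence $(c^p_t(k))_{k<n_p}$ with $c^p_t(k)\in\{0,1\}^k\cup\{*\}$;
\item for each $b\in B_p$, a sequence $(d^p_b(k))_{k<n_p}$ with $d^p_b(k)\in\{0,1\}^k$.
\end{itemize}
We write $q\le p$, and say that $q$ extends $p$, if $n_q\ge n_p$, $T_q\supseteq T_p$, $B_q\supseteq B_p$, the sequences of $q$ extend the corresponding sequences of $p$, and
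\begin{equation}\label{eq:order}
c^q_t(k)\in\{*,d^q_b(k)\}\quad\mbox{whenever $t\in T_p$, $b\in B_p$, $n_p\le k<n_q$, $k\notin K_{b,t}$}.
\end{equation}
This relation is transitive. Indeed, if $r\le q\le p$, then the requirement (\ref{eq:order}) for $r\le p$ follows from $q\le p$ at the levels $k<n_q$, and from $r\le q$ at the other levels.

Any $t$ or $b$ can be added to a condition without changing its height. The height can be increased at will, by giving the value $*$ to all new entries of the sequences $c_t$. A $V$-generic filter $\Gamma$ therefore determines infinite sequences $c_t$, for $t<\omega_1$, and $d_b$, for $b\in B$. By (\ref{eq:order}), for all $t$ and $b$,
\begin{equation}\label{eq:generic}
c_t(k)\in\{*,d_b(k)\}\qquad\mbox{for all but finitely many $k\notin K_{b,t}$}.
\end{equation}

Call an indexed family of conditions {\it uniform} if the following hold:
\begin{itemize}
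\item all the conditions have the same height;
\item the sets $T_p$ of any two members intersect in the same set $T^*$, and the sets $B_p$ of any two members intersect in the same set $B^*$;
\item all the conditions have the same sequences $c_t$ for $t\in T^*$, and the same sequences $d_b$ for $b\in B^*$.
\end{itemize}
By the $\Delta$-system lemma, every uncountable family has an uncountable uniform subfamily. The union of two members of a uniform family extends both, because (\ref{eq:order}) is vacuous at equal heights. Hence $\PP$ has the countable chain condition, and preserves $\omega_1$.

In $V[\Gamma]$ define the Borel sets
\begin{align*}
G_t&=\{x\in\{0,1\}^\omega:\ x\res k=c_t(k)\mbox{ for infinitely many $k$}\},\\
N_b&=\{x\in\{0,1\}^\omega:\ x\res k=d_b(k)\mbox{ for infinitely many $k$}\}.
\end{align*}
They are null by the Borel--Cantelli lemma, since $\sum_k2^{-k}<\infty$.

\begin{lemma}\label{lem:cover}
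In $V[\Gamma]$, the sets $G_t$, $t<\omega_1$, cover $\{0,1\}^\omega$.
\end{lemma}
\begin{proof}
Suppose that a condition $p$ forces that $\dot x\in\{0,1\}^\omega$ belongs to no $G_t$. For each $t<\omega_1$ choose $p_t\le p$, with $t\in T_{p_t}$ and of sufficiently large height, such that
\begin{equation}\label{eq:avoid}
p_t\Vdash\ \dot x\res k\ne\dot c_t(k)\ \mbox{ for all $k\ge n_{p_t}$}.
\end{equation}
Take an uncountable $X\subseteq\omega_1$ such that $(p_t)_{t\in X}$ is uniform, with height $n$ and roots $T^*$ and $B^*$. After removing countably many elements from $X$, we may assume for each $t\in X$ that $t\notin T^*$ and that the sequences $b\res t$, $b\in B^*$, are distinct.

By Lemma~\ref{lem:matrix}{\it (ii)}, for each $t\in X$ there is $k_t\ge n$ such that $k_t\in K_{b,t}$ for all $b\in B^*$. Some number $k$ equals $k_t$ for uncountably many $t$. Among these choose distinct ordinals $t_w$, one for each string $w\in\{0,1\}^k$, and write $p_w$ for $p_{t_w}$.

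We define a condition $q$ of height $k+1$, with $T_q=\bigcup_wT_{p_w}$ and $B_q=\bigcup_wB_{p_w}$. Below $n$ it is the union of the conditions $p_w$. At the levels $n,\ldots,k$ it is given by the following rules:
\begin{itemize}
\item $c^q_{t_w}(k)=w$ for each $w$, and all other new entries of the sequences $c^q_t$ are $*$;
\item $d^q_b(k)=w$ for $b\in B_{p_w}\setminus B^*$, and all other new entries of the sequences $d^q_b$ are strings of zeros.
\end{itemize}
The second rule is unambiguous because the sets $B_{p_w}\setminus B^*$ are pairwise disjoint.

We check that $q\le p_w$ for each $w$. If $w'\ne w$, then $t_{w'}\in T_{p_{w'}}\setminus T^*$, so $t_{w'}\notin T_{p_w}$. Hence the only new entry different from $*$ in the sequences $c^q_t$, $t\in T_{p_w}$, is $c^q_{t_w}(k)=w$. Let $b\in B_{p_w}$. If $b\in B^*$, then $k\in K_{b,t_w}$, and (\ref{eq:order}) requires nothing of this entry. If $b\notin B^*$, then $d^q_b(k)=w$, as required.

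By (\ref{eq:avoid}), $q$ now forces $\dot x\res k\ne w$ for every $w\in\{0,1\}^k$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:forcing}]
Work in $V[\Gamma]$ and put $H_t=G_t\setminus\bigcup_{t'<t}G_{t'}$. These are Borel null sets. By Lemma~\ref{lem:cover}, the non-empty ones form a partition $\L$ of $\{0,1\}^\omega$. Countably many null sets cannot cover the space, so $\L$ has exactly $\aleph_1$ cells.

For $s\in S$ of length $t$ and $\xi<\omega_1$, let $E(s,\xi)$ be the set of those $x\in G_t$ for which
\[
\{k:\ x\res k=c_t(k)\}\setminus K(s,\xi)\quad\mbox{is finite}.
\]
This is a Borel set. For $x\in G_t$ the set $\{k:x\res k=c_t(k)\}$ is infinite. So, by Lemma~\ref{lem:matrix}{\it (i)}, for fixed $s$ the sets $E(s,\xi)$ are pairwise disjoint. Moreover,
\begin{equation}\label{eq:inclusion}
G_t\setminus N_b\subseteq E(b\res t,b(t))\qquad\mbox{for all $b\in B$ and $t<\omega_1$}.
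\end{equation}
Indeed, if $x\res k=c_t(k)$ for infinitely many $k\notin K_{b,t}$, then (\ref{eq:generic}) gives $x\res k=d_b(k)$ for infinitely many $k$, that is, $x\in N_b$.

Let $\sigma\in V[\Gamma]$ be any strategy along $\L$ on the Borel sets. Let $s\in S$ have length $t$. If $H_t\ne\emptyset$, only countably many of the disjoint sets $E(s,\xi)$ have positive probability under $\sigma(\cdot|H_t)$. So there is $h(s)<\omega_1$ such that
\begin{equation}\label{eq:tail}
\sigma(E(s,\xi)|H_t)=0\qquad\mbox{whenever $h(s)\le\xi<\omega_1$}.
\end{equation}
If $H_t=\emptyset$, put $h(s)=0$.

The function $h:S\to\omega_1$ need not belong to $V$. However, by the countable chain condition, a name for $h$ has only countably many possible values at each $s$. Taking their supremum gives a function $g:S\to\omega_1$ in $V$ such that $g(s)\ge h(s)$ for all $s$. Working in $V$, define $b$ by the recursion
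\[
b(t)=g(b\res t),\qquad t<\omega_1.
\]
Then $b\in B$, so the null set $N_b$ is defined. Its complement $F$ is a Borel set of measure one. For each cell $H_t$, (\ref{eq:inclusion}) gives $F\cap H_t\subseteq E(b\res t,b(t))$. Since $b(t)\ge h(b\res t)$, it follows from (\ref{eq:tail}) that $\sigma(F|H_t)=0$. Thus $F\in\N_\sigma$, and the measure is totally non-conglomerable in $\L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:independence}]
Clearly {\it (iii)}$\Rightarrow${\it (i)}$\Rightarrow${\it (ii)}. The continuum hypothesis is consistent with ZFC and implies {\it (iii)}, by Theorem~\ref{th:positive}{\it (i)}. Statement {\it (ii)} fails in the extension given by Theorem~\ref{th:forcing}.
\end{proof}

\end{document}
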